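\documentclass[10pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, amscd, mathrsfs}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\ms}[1]{\mathscr{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\wX}{\widetilde X}
\newcommand{\bO}{\overline O}
\newcommand{\BLT}{\mathbf{BLT}}
\newcommand{\NMO}{\mathbf{NMO}}
\newcommand{\Bal}{\mathbf{Bal}}
\newcommand{\Alg}{\mathbf{Alg}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\trd}{trd}
\DeclareMathOperator{\Frac}{Frac}

\newtheorem{lem}{Lemma}
\numberwithin{lem}{subsection}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lem]{Remark}

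\title{Families of maximal orders and the Auslander--Goldman criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the theorem of Kulkarni and Lieblich comparing families of terminal maximal orders on a surface with families of blt Azumaya algebras on its root stack. We show that pushforward is a bijective closed immersion, in every degree and in every characteristic prime to the period. Properness comes from an equivariant form of the Auslander--Goldman criterion for a reflexive module to be free.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A ramified order can often be replaced by an Azumaya algebra on a stack. For curves this goes back to Chan and Ingalls \cite{CI04}. For surfaces and in higher dimension it has been developed in \cite{FIOS, DD}, starting from the Rees algebras of Reiten and Van den Bergh \cite{RV}. These works treat one order at a time.

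Kulkarni and Lieblich \cite{KL} studied the question in families. For a terminal Brauer class on a smooth surface they defined a stack $\NMO$ of flat families of maximal orders, and a stack $\BLT$ of families of \emph{blt} Azumaya algebras on the root stack of the ramification divisor. Their main theorem says that pushforward $\Phi:\BLT\to\NMO$ is a proper bijection, and that it need not be surjective on tangent spaces. The hard part is properness at the crossings of the ramification divisor. They lift a family of orders to an auxiliary stack with $A_{n-1}$-singularities, decompose it there by the McKay correspondence and lifting of idempotents (in residue characteristic $0$), and pass to the root stack using Koll\'ar's hulls. We know of no other proof in the literature.

In this note we stay on the smooth root stack. Over a dvr, the only candidate for the limit of a family of Azumaya algebras is its reflexive extension. Locally this is $\End(F)$, where $F$ is a reflexive module over a three-dimensional regular ring with a projective action of a finite abelian group $G$. Flatness of the family of orders makes $\End(F)^G$ free, and a depth count then shows that no irreducible representation of $G$ occurs both among the generators of $F$ and among its relations. The terminal condition puts \emph{every} irreducible representation among the generators. So there are no relations, and $F$ is free.

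A formula involving the reduced trace shows in addition that $\Phi$ is a monomorphism. Thus $\Phi$ is a bijective closed immersion (Theorem \ref{T:main}). This is the form of the result announced in the introduction of \cite{KL}, and it is stronger than the form proved there.

For trivial $G$ the freeness criterion is due to Auslander and Goldman \cite[Theorem 4.4]{AG}, and we adapt their argument. The depth count is also familiar from the theory of modifying modules \cite{IW}. Antieau and Chan \cite{AC} apply the criterion to twisted sheaves, and De Deyn \cite{DD} uses purity, as we do, to write a reflexive algebra on a root stack as an endomorphism ring. Our construction in codimension one is the Rees construction of \cite{RV}. Beyond standard foundations, we quote three results: the structure of maximal orders over a dvr, purity for the Brauer group, and the algebraicity of Hom-stacks.

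Two other assertions of \cite{KL} are not part of the comparison. The compactification of $\BLT$ and its virtual class, sketched in \cite[\S6]{KL}, are not treated here. The algebraicity of $\NMO$, asserted in \cite[\S4.2]{KL}, fails for the definition given there (Remark \ref{R:algebraic}), so we prove the comparison without it.

Section \ref{S:orders} contains the local algebra and the case of a single surface. The moduli problems are set up in Section \ref{S:moduli} and compared in Section \ref{S:compare}.

\section{Orders and balanced Azumaya algebras}\label{S:orders}

\subsection{Local structure on the root stack}\label{S:charts}

Let $X\to S$ be smooth and proper, with connected surfaces as geometric fibers. Let $D=D_1+\dots+D_r$ be a relative simple normal crossings divisor, let $U=X\setminus D$, and let $e_1,\dots,e_r$ be positive integers invertible on $S$. Write $\pi:\wX\to X$ for the fiber product of the $e_i$th root stacks of the $D_i$. The stack $\wX$ is smooth and proper over $S$, and $\pi$ is an isomorphism over $U$. Geometric points are spectra of algebraically closed fields.

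Let $T$ be an $S$-scheme and $x:\Spec k\to X_T$ a geometric point. Let $O$ be the strict Henselization at $x$, and choose equations $t_i\in O$ for those $D_i$ (at most two) that pass through $x$. With $i$ running over these branches, put
$$B=O[s_i]/(s_i^{e_i}-t_i),\qquad G=\prod G_i,\quad G_i=\mu_{e_i}(O),\qquad \bO=B/(s_i)=O/(t_i).$$
We call these data the \emph{chart} at $x$. Over $O$ the stack $\wX$ is $[\Spec B/G]$. The ring $B$ is strictly Henselian and local, and it is regular if $T$ is. The ring $\bO$ is flat over $T$, and $G$ acts trivially on it.

We use the same letter for a sheaf on $\wX_T$ and for the equivariant $B$-module it defines. In the chart, $\pi_*$ takes $G$-invariants. Since $|G|$ is invertible and $B$ is free over $O$, the functor $\pi_*$ is exact, commutes with base change, and preserves local freeness.

Let $\ms A$ be an Azumaya algebra on $\wX_T$. Its fiber $\ms A(x)$ is a matrix algebra $\End(V)$. By Skolem--Noether, the action of $G$ on it comes from a projective action on $V$. Thus $V$ is a module over a twisted group algebra $k_c[G]$, which is semisimple by Maschke's theorem.

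\begin{defn}
The algebra $\ms A$ is \emph{balanced at $x$} if the eigenspaces $\ms A(x)^\chi$, for $\chi$ ranging over all characters of $G$, have the same dimension. It is \emph{balanced} if this holds at every $x$.
\end{defn}

\begin{lem}\label{L:balanced}
The following are equivalent:
\begin{enumerate}
\item $\ms A$ is balanced at $x$;
\item all simple $k_c[G]$-modules occur in $V$ with the same multiplicity;
\item every $\ms A(x)^\chi$ contains a unit.
\end{enumerate}
\end{lem}
\begin{proof}
If $\rho$ and $\rho'$ are simple modules, then $\Hom_k(\rho,\rho')$ is an ordinary representation of $G$, and an eigenvector in it is an isomorphism $\rho\otimes\chi\cong\rho'$. So twisting by characters permutes the simple modules transitively. If $m_\rho$ is the multiplicity of $\rho$ in $V$, then
$$\dim\ms A(x)^\chi=\dim\Hom_{k_c[G]}(V\otimes\chi,V)=\sum_\rho m_\rho\, m_{\rho\otimes\chi}.$$
By Cauchy--Schwarz, this equals $\sum m_\rho^2=\dim\ms A(x)^G$ if and only if $m_{\rho\otimes\chi}=m_\rho$ for all $\rho$. That in turn says that $V\otimes\chi\cong V$, or that $\ms A(x)^\chi$ contains a unit.
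\end{proof}

\begin{remark}\label{R:basic}
We record three elementary facts.
\begin{enumerate}
\item The dimensions of the eigenspaces of $G$ are constant along $\Spec\bO$, and those of $G_i$ are constant along $\Spec B/(s_i)$. Indeed, they are ranks of direct summands of free modules over local rings.
\item Being balanced is an open condition on $x$. An eigenbasis of the fiber lifts to an \'etale neighborhood, the nearby stabilizers are subgroups of $G$, and a multiple of the regular representation restricts to a multiple of the regular representation.
\item If $\ms A$ is balanced at $x$, then every eigenspace of the $B$-algebra $\ms A$ contains a unit. The residue field of $B$ is infinite, so the units of Lemma \ref{L:balanced} can be found over it, and any eigenvector lifting a unit is a unit.
\end{enumerate}
\end{remark}

A balanced algebra can be rebuilt from its invariants and the reduced trace.

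\begin{lem}\label{L:recover}
Suppose that $\ms A$ is balanced at $x$. In the chart at $x$, put $A=\ms A^G$ and $J_i=(s_i\ms A)^G$. Then
$$J_i=\{a\in A:\trd(aA)\subset t_iO\},$$
and $\ms A$ is generated by $A$ and the subsets $s_i^{-1}J_i$.
\end{lem}
\begin{proof}
If $a\in J_i$, then $\trd(aA)\subset(s_iB)^G=t_iO$. Conversely, let $a\in A$ satisfy $\trd(aA)\subset t_iO$. The trace pairing on $\ms A$ is perfect, so it is enough to show that $\trd(ab)\in s_iB$ for every eigenvector $b\in\ms A$. If $G_i$ acts on $b$ by a nontrivial character, this holds because $G_i$ acts trivially on $B/(s_i)$. Otherwise $mb\in A$, where $m$ is $1$ or a power of the other $s_j$. Then $m\trd(ab)\in s_iB$, and $m$ is a nonzerodivisor modulo $s_i$.

The set $s_i^{-1}J_i$ is the eigenspace of $\ms A$ whose character is inverse to that of $s_i$, so it contains a unit $w_i$. These characters generate the character group. Hence every eigenspace of $\ms A$ has the form $Aw$, with $w$ a monomial in the $w_i$.
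\end{proof}

\subsection{Maximal orders over a dvr}\label{S:dvr}

Let $O$ be a dvr with uniformizer $t$ and residue field $\kappa$. For $e\mid d$, divide $M_d(O)$ into $e\times e$ blocks of size $d/e$, and let $H_{e,d}(O)$ be the order of matrices whose blocks below the diagonal are divisible by $t$. The following is classical.

\begin{prop}\label{P:classical}
Let $Q$ be a central simple algebra of degree $d$ over $\Frac O$ whose class has order invertible in $O$. Let $L/\kappa$ be the cyclic extension defined by the residue of this class, and let $e=[L:\kappa]$. An order $A\subset Q$ is maximal if and only if $A\otimes O^{sh}\cong H_{e,d}(O^{sh})$. In that case $L$ is the center of $A/\rad A$.
\end{prop}
\begin{proof}
After completion, a maximal order is a matrix ring over the valuation ring of a division algebra \cite[Theorem 17.3]{Rei}. This division algebra has an unramified splitting field, so the center of its residue algebra is $L$ \cite[\S5]{JW}. Thus, if $A$ is maximal, $\rad A$ is invertible and $A/\rad A$ is central simple over $L$. It follows that $A\otimes O^{sh}$ is a hereditary order in a matrix algebra whose quotient by the radical has $e$ factors of equal size. By Brumer's classification (\cite{Bru}, \cite[Theorem 39.14]{Rei}) it is $H_{e,d}(O^{sh})$. Conversely, an order of this form has the same discriminant as a maximal order containing it, and so equals it.
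\end{proof}

Now let $O$ be strictly Henselian, with $e$ invertible, and put $B=O[s]/(s^e-t)$ and $G=\mu_e(O)$. The algebra
$$\ms H=\End_B\Bigl(\bigoplus_{j=0}^{e-1}s^jB^{d/e}\Bigr)$$
is a balanced Azumaya algebra. Its $(j,l)$ block is $s^{j-l}M_{d/e}(B)$, so
\begin{equation}\label{E:standard}
\ms H^G=H_{e,d}(O),\qquad (s\ms H)^G=\rad H_{e,d}(O).
\end{equation}

Every balanced Azumaya algebra $\End(F)$ of degree $d$ on $[\Spec B/G]$ is isomorphic to $\ms H$. Indeed, a generator of $G$ acts as conjugation by a semilinear automorphism $u$ of $F$. The scalar $u^e$ commutes with $u$, so it lies in $O^\times$, and we can rescale $u$ to get $u^e=1$. By Lemma \ref{L:balanced}, an eigenbasis of $F$ then has $d/e$ vectors for each eigenvalue.

\subsection{Terminal orders on one surface}\label{S:surface}

We will twice extend an algebra across codimension two.

\begin{lem}\label{L:extend}
Let $Y$ be a regular Noetherian Deligne--Mumford stack and $j:W\to Y$ an open immersion whose complement has codimension at least $2$. If $\ms A_W$ is an Azumaya algebra on $W$, then $\ms A=j_*\ms A_W$ is a reflexive coherent algebra, and it is Azumaya at all points of codimension at most $2$.
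\end{lem}
\begin{proof}
The sheaf $\ms A$ is the double dual of any coherent extension of $\ms A_W$, so it is reflexive and is free in codimension at most $2$. Where it is free, its non-Azumaya locus is cut out by the determinant of $\ms A\otimes\ms A^{\mathrm{op}}\to\ms E\mathit{nd}(\ms A)$. That locus is a divisor disjoint from $W$, so it is empty.
\end{proof}

For the rest of this section $S=\Spec k$, with $k$ algebraically closed. Let $\alpha\in\Br(U)$ have order invertible in $k$, and suppose that its residue along each component of $D_i$ defines a cyclic cover of degree $e_i$. Suppose also that $\alpha$ is \emph{terminal} \cite[Definition 2.5]{CI05}. We need only the following part of that condition:
\begin{equation}\label{E:terminal}
\text{at each crossing of $D$, the cyclic cover of one of the two branches is totally ramified.}
\end{equation}

Following \cite{KL}, call an Azumaya algebra on $\wX$ \emph{blt} if, at the generic point of each component of each $D_i$, the representation $V$ is a multiple of the regular representation of $\mu_{e_i}$. By Lemma \ref{L:balanced}, this says that the algebra is balanced at the generic points of $D$.

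\begin{prop}\label{P:surface}
Let $\ms A$ be a blt Azumaya algebra on $\wX$ with class $\alpha$ over $U$.
\begin{enumerate}
\item The algebra $\pi_*\ms A$ is a maximal order.
\item The algebra $\ms A$ is balanced.
\item Every maximal order on $X$ with class $\alpha$ is the pushforward of such an $\ms A$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) The order $\pi_*\ms A$ is locally free. It is maximal in codimension $1$ by \eqref{E:standard} and Proposition \ref{P:classical}, so it is maximal.

(2) By Remark \ref{R:basic}(1) we need only consider the chart at a crossing $x$. Number the branches so that the cover of $D_1$ is totally ramified at $x$, and let $g_i$ generate $G_i$. The element $g_1$ acts linearly on the matrix algebra $\ms A/s_1\ms A$, as conjugation by some $u$ with $u^{e_1}=1$. Since $g_2$ commutes with $g_1$, we have $g_2(u)=\zeta u$ for some $\zeta\in\mu_{e_1}$.

We claim that $\zeta$ is primitive. By the blt condition along $D_1$, the spectral projectors $p_\lambda$ of $u$ are nonzero for all $\lambda\in\mu_{e_1}$. The sum $p=\sum_{\lambda\in\langle\zeta\rangle}p_\lambda$ is $G$-invariant and is a polynomial in $u$. It is therefore a nonzero central idempotent of $(\ms A/s_1\ms A)^G$. This ring is torsion free over $O/(t_1)$. By \eqref{E:standard} and Proposition \ref{P:classical}, its generic fiber has center $L\otimes\Frac(O/(t_1))$, where $L$ is the function field of the cover of the first branch. This center is a field, because the cover is totally ramified at $x$. Hence $p=1$, which proves the claim.

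Let $v\in\ms A(x)$ be a unit that induces $g_2$ by conjugation. From $vuv^{-1}=\zeta u$ we get $g_1(v)=\zeta^{-1}v$, while $g_2(v)=v$. Multiplication by $v$ thus shows that $\dim\ms A(x)^{(\chi_1,\chi_2)}$ does not depend on $\chi_1$. The sum of these dimensions over $\chi_1$ does not depend on $\chi_2$, by the blt condition along $D_2$ and Remark \ref{R:basic}(1). So all the dimensions are equal.

(3) Let $A$ be a maximal order with class $\alpha$. It is reflexive and maximal in codimension $1$, so by Proposition \ref{P:classical} it is Azumaya in codimension $1$ on $U$. At a generic point $\eta$ of $D_i$, consider the equivariant algebra generated over $\ms O_{X,\eta}[s_i]$ by $A_\eta$ and $s_i^{-1}\rad A_\eta$. After strict Henselization it becomes $\ms H$, by Proposition \ref{P:classical}, \eqref{E:standard} and Lemma \ref{L:recover}. It is therefore a balanced Azumaya algebra with invariants $A_\eta$.

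Spreading out these algebras and gluing them to $A|_U$ gives an Azumaya algebra on the complement of finitely many points of $\wX$. By Lemma \ref{L:extend} it extends to a blt Azumaya algebra $\ms A$ on $\wX$. The reflexive algebras $\pi_*\ms A$ and $A$ agree in codimension $1$, so they are equal.
\end{proof}

\section{The moduli problems}\label{S:moduli}

\subsection{Definitions}

Return to a general base $S$. Fix $\alpha\in\Br(U)[n]$, with $n$ invertible on $S$. As in \cite[\S4.1]{KL}, assume that on every geometric fiber $\alpha$ is terminal, with ramification index $e_i$ along $D_i$.

\begin{defn}
Let $T$ be an $S$-scheme.
\begin{enumerate}
\item $\NMO(T)$ is the groupoid of $T$-flat algebras on $X_T$, finitely presented as modules, whose geometric fibers over $T$ are maximal orders with class $\alpha$.
\item $\BLT(T)$ is the groupoid of Azumaya algebras on $\wX_T$ whose geometric fibers over $T$ are blt with class $\alpha$.
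\end{enumerate}
\end{defn}

\begin{remark}
These are the stacks of \cite[\S4]{KL}, despite two differences in presentation.

There, a family of orders is required to admit, after any base change, no proper enlargement with torsion free fibers that is trivial over a fiberwise dense open set. Base change to a geometric point gives our condition. Conversely, if the fibers are maximal, such an enlargement is an isomorphism on each fiber, and so is trivial by Nakayama's lemma.

Also, \cite[\S4.3]{KL} takes $n$th roots of all the $D_i$ and requires $\mu_n$ to act through $\mu_{e_i}$ at the generic points of $D_i$. By Remark \ref{R:basic}(1), the kernel of $\mu_n\to\mu_{e_i}$ then acts trivially on the fiber at every point of $D_i$. Lifting eigenbases shows that such an algebra is the pullback of its pushforward to $\wX$, so the two root stacks give the same moduli problem.
\end{remark}

\subsection{Two ambient stacks}

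Let $\Alg(T)$ be the groupoid of finite locally free algebras on $X_T$, and $\Bal(T)$ the groupoid of balanced Azumaya algebras on $\wX_T$. Neither involves $\alpha$.

\begin{lem}\label{L:algebraic}
The stacks $\Alg$ and $\Bal$ are algebraic and locally of finite presentation over $S$.
\end{lem}
\begin{proof}
Suppose that $Y\to S$ is proper, flat and of finite presentation, and that $M\to S$ is quasi-separated and locally of finite presentation with affine stabilizers. Then the stack of maps $Y\to M$ is algebraic and locally of finite presentation \cite[Theorem 1.2]{HR}. For $\Alg$, take $Y=X$ and let $M$ be the quotient by $\mathrm{GL}_N$ of the affine scheme of algebra structures on a free module of rank $N$. Taking $Y=\wX$ and $M=\mathrm{BPGL}_d$ gives the stack of Azumaya algebras of degree $d$. In it the balanced ones are open, by Remark \ref{R:basic}(2) and the properness of $\wX$.
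\end{proof}

\begin{prop}\label{P:square}
Pushforward defines a morphism $\Phi:\BLT\to\NMO$, and the square
$$\begin{CD}
\BLT @>>> \Bal\\
@V{\Phi}VV @VV{\pi_*}V\\
\NMO @>>> \Alg
\end{CD}$$
is Cartesian. Its horizontal arrows are inclusions of full substacks.
\end{prop}
\begin{proof}
We apply Proposition \ref{P:surface} to the geometric fibers. By (3), an object of $\NMO$ has locally free fibers, and being flat it is locally free. By (2), an object of $\BLT$ is balanced. A balanced algebra $\ms A$ is blt, and it agrees with $\pi_*\ms A$ over $U$. So by (1), $\ms A$ lies in $\BLT$ if and only if $\pi_*\ms A$ lies in $\NMO$.
\end{proof}

\section{Comparing the two moduli problems}\label{S:compare}

\subsection{Pushforward is a monomorphism}

\begin{prop}\label{P:mono}
For every $T$, the functor $\pi_*:\Bal(T)\to\Alg(T)$ is fully faithful.
\end{prop}
\begin{proof}
An isomorphism $\pi_*\ms A\to\pi_*\ms A'$ restricts to an isomorphism $\phi:\ms A|_{U_T}\to\ms A'|_{U_T}$ of Azumaya algebras, which preserves reduced traces. In a chart, put $t=\prod t_i$. This is a nonzerodivisor, so $\ms A$ is a subalgebra of $\ms A[1/t]=\ms A^G[1/t]\otimes_OB$. Lemma \ref{L:recover} describes this subalgebra in terms of $\ms A^G$ and the reduced trace alone, and likewise for $\ms A'$. Hence $\phi$ extends uniquely to an isomorphism $\ms A\to\ms A'$.
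\end{proof}

\subsection{Families over a dvr}

Let $R$ be a dvr over $S$ with fraction field $K$. The next lemma is the equivariant version of \cite[Theorem 4.4]{AG} described in the introduction. It takes place in the chart at a closed point $x$ of the closed fiber of $X_R$, so that $O$ and $B$ are regular of dimension $3$. Let $\mf m$ be the maximal ideal of $B$ and $W$ its punctured spectrum.

\begin{lem}\label{L:AG}
Let $\ms A$ be a finite reflexive $G$-equivariant $B$-algebra that is Azumaya on $W$. Suppose that $\ms A^G$ is free over $O$, and that $\ms A$ is balanced at some geometric point $y$ of $W\cap\Spec\bO$. Then $\ms A$ is Azumaya, and it is balanced at $x$.
\end{lem}
\begin{proof}
The punctured spectrum of a strictly Henselian regular local ring of dimension at least $2$ has trivial Brauer group (\cite{Gab} in dimension $3$; \cite[Theorem 1.1]{Ces} in general). So $\ms A=\End_B(F)$ for a reflexive module $F$ that is locally free on $W$.

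Since $B$ is factorial, $\Pic W=0$. By Skolem--Noether, each $g\in G$ therefore acts on $\ms A$ as conjugation by a $g$-semilinear automorphism $u_g$ of $F$, and $u_gu_h=c(g,h)u_{gh}$ with $c(g,h)\in B^\times$. This makes $F$ a module over the crossed product $\Lambda=\bigoplus_gBu_g$. For any two $\Lambda$-modules $M$ and $N$, conjugation by the $u_g$ is an ordinary action of $G$ on $\Hom_B(M,N)$.

The ring $\Lambda$ is finite over the Henselian ring $O$, and $\Lambda/\mf m\Lambda$ is a semisimple twisted group algebra. So $F$ has a projective cover, that is, an exact sequence of $\Lambda$-modules
$$0\to P_1\to P_0\to F\to0$$
with $P_0$ projective and $P_1\subset\mf mP_0$. Both $P_i$ are free over $B$, because $F$ has depth at least $2$. We will show that $P_1=0$.

Apply $\Hom_B(-,F)$ and take invariants to get an exact sequence of $O$-modules
$$0\to\ms A^G\to\Hom_B(P_0,F)^G\to\Hom_B(P_1,F)^G\to\Ext^1_B(F,F)^G\to0.$$
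The first term has depth $3$. The two middle terms are summands of sums of copies of $F$, so they have depth at least $2$. By the depth lemma, the image of the middle arrow has depth at least $2$, and the last term has depth at least $1$. But the last term has finite length, since $F$ is locally free on $W$. It is therefore zero.

Thus every $\Lambda$-linear map $P_1\to F$ extends to $P_0$, and so has image in $\mf mF$. As taking invariants is exact, we get
$$\Hom_B(P_1,F/\mf mF)^G=0.$$
The left side is the closed fiber of the finite $\bO$-module $\Hom_B(P_1,F\otimes_B\bO)^G$, which therefore vanishes by Nakayama's lemma. Its fiber at $y$ is $\Hom_{\Lambda(y)}(P_1(y),F(y))$, where $\Lambda(y)$ is the twisted group algebra of $G$ at $y$. By Lemma \ref{L:balanced}, every simple module over this semisimple algebra occurs in $F(y)$. Hence $P_1(y)=0$, and so $P_1=0$.

We conclude that $F$ is free and $\ms A$ is Azumaya. It is balanced at $x$ by Remark \ref{R:basic}(1).
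\end{proof}

\begin{prop}\label{P:valuative}
Let $A\in\Alg(R)$ be Azumaya over $U_R$, and suppose that $A_K=\pi_*\ms A_K$ with $\ms A_K\in\Bal(K)$. Then $\ms A_K$ extends to some $\ms A\in\Bal(R)$ with $\pi_*\ms A=A$.
\end{prop}
\begin{proof}
The algebras $\ms A_K$ and $A|_{U_R}$ glue over the open substack $\wX_K\cup U_R$ of $\wX_R$, whose complement has codimension at least $2$. Let $\ms A$ be the reflexive extension of Lemma \ref{L:extend}. Then $\pi_*\ms A$ and $A$ are reflexive and agree in codimension $1$, so they are equal.

The algebra $\ms A$ is Azumaya except perhaps at closed points of the closed fiber. In the chart at such a point, $\ms A^G=A$ is free over $O$. Since $\bO$ is flat over $R$, it has a geometric point $y$ lying over $K$, and $\ms A$ is balanced there. By Lemma \ref{L:AG}, $\ms A$ is Azumaya and balanced at all closed points of the closed fiber. Every point of $X_R$ specializes to one of these, so $\ms A$ is balanced by Remark \ref{R:basic}(2).
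\end{proof}

\subsection{Proof that $\Phi$ is a bijective closed immersion}

\begin{thm}\label{T:main}
The morphism $\Phi:\BLT\to\NMO$ is representable by surjective closed immersions of finite presentation. In particular it is proper, and it is an equivalence on $T$-points for every reduced scheme $T$.
\end{thm}
\begin{proof}
For $A\in\Alg(T)$, put $Z=T\times_{\Alg}\Bal$. By Lemma \ref{L:algebraic} and Proposition \ref{P:mono}, $Z\to T$ is a monomorphism locally of finite presentation. It is thus separated and locally quasi-finite, and $Z$ is a scheme. If $A\in\NMO(T)$, then $Z\to T$ is the pullback of $\Phi$ by Proposition \ref{P:square}, and it is surjective by Proposition \ref{P:surface}(3). So it suffices to show, for any $A\in\Alg(T)$, that if $Z\to T$ is surjective then it is a closed immersion of finite presentation. We may assume that $S=T$ is affine.

The images of the affine open subsets of $Z$ are constructible and cover $T$. The constructible topology is compact, so finitely many of them cover $T$. Since $Z\to T$ is injective, $Z$ is quasi-compact, and hence of finite presentation over $T$.

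Write $T$ as a limit of Noetherian affine schemes $T_0$ over which $X$, $D$ and $A$ are defined, and form $Z_0\to T_0$ in the same way. Then $Z$ is the pullback of a quasi-compact open subset of $Z_0$. Far enough along the limit, this subset surjects onto $T_0$ \cite[IV, 8.10.5]{EGA}. We may therefore assume that $T$ is Noetherian.

Surjectivity of $Z\to T$ implies that $A$ is Azumaya over $U_T$, since this can be tested on geometric fibers. Proposition \ref{P:valuative} now verifies the valuative criterion of properness for $Z\to T$. A proper monomorphism is a closed immersion \cite[IV, 18.12.6]{EGA}.
\end{proof}

\subsection{A tangent vector that does not lift}

As in \cite[\S5.5]{KL}, we move the ramification divisor. We detect the motion with the discriminant, that is, the ideal generated by the determinant of the trace form.

Let $k$ be algebraically closed of characteristic different from $2$. Let $E$ be an elliptic curve over $k$, and let $k(E)(\sqrt f)$ be the function field of a connected \'etale double cover of $E$. Put $X=\mathbf P^1\times E$, with coordinate $z$ on $\mathbf P^1$, and let $\alpha$ be the class of the quaternion algebra $(z,f)$. It ramifies exactly along the smooth divisor $D=\{0,\infty\}\times E$, with index $2$, so it is terminal. Choose a maximal order $A$ in $(z,f)$, and let $A'$ be the pullback of $A$ under the automorphism $z\mapsto z+\lambda$ of $X_{k[[\lambda]]}$. For every $N$, the reduction $A'_N$ of $A'$ modulo $\lambda^N$ lies in $\NMO$, since its only fiber is $A$.

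\begin{prop}\label{P:tangent}
The tangent vector $A'_2\in\NMO(k[\lambda]/(\lambda^2))$ is not in the image of $\Phi$.
\end{prop}
\begin{proof}
Near $z=0$ the discriminant of $A$ is $(z^2)$, as one computes from $H_{2,2}$. So the discriminant of $A'_2$ is generated by $(z+\lambda)^2=z^2+2\lambda z$, which does not lie in $(z^2)$.

Suppose that $A'_2=\pi_*\ms A$ with $\ms A$ balanced, and work in a chart at a point of $z=0$. Put $J=(s\ms A)^G$. The quotient $A'_2/J=(\ms A/s\ms A)^G$ is free of rank $2$ over $O/(z)$, so $J/zA'_2$ is a direct summand of rank $2$ of $A'_2/zA'_2$. By Lemma \ref{L:recover}, it lies in the kernel of the trace form modulo $z$. In a suitable basis, two rows of the matrix of that form are then divisible by $z$. So the discriminant lies in $(z^2)$, a contradiction.
\end{proof}

\begin{remark}\label{R:algebraic}
The same example shows that $\NMO$ need not be algebraic. By Grothendieck's existence theorem, $A'$ is the only algebraization of the system $(A'_N)$. Its generic fiber ramifies along $z=-\lambda$, so it does not have class $\alpha$. Thus $\NMO$ has a formal point that is not effective, which cannot happen for an algebraic stack. Theorem \ref{T:main} is unaffected, since it concerns the pullbacks of $\Phi$ to schemes.
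\end{remark}

\end{document}
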